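# Exact Dynamical Criticality in Cell Adhesion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blom and Godec predicted that the mean formation and dissolution times of a cluster of interacting adhesion bonds have a kink at a dynamical critical coupling. Their result rests on the Bethe-Guggenheim and local equilibrium approximations, and they left the exact critical point open. We remove both approximations on the square lattice and find a different phase diagram. A dynamical transition is possible only when a pulling force $h$ competes with the affinity $\mu$, in the wedge $h/2<\mu<2h$. In particular, the zero-field Ising model has none. Inside the wedge we prove that the transition occurs for moderate forces, and in an explicit parameter range we locate it in closed form through Onsager's free energy. At zero field the kink survives as a finite-size effect, at a coupling that diverges as $\frac18\ln L$ on an $L\times L$ lattice.

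## I. INTRODUCTION

Cells attach to their surroundings through clusters of weak, reversible bonds. The bonds share the mechanical load [1,2] and interact through the fluctuating membrane [3]. Blom and Godec [4] combined these effects in a kinetic Ising model and studied the mean time needed to open or close all bonds. They found that the time per bond has a minimum with a discontinuous slope at a dynamical critical coupling, for pushing, pulling and vanishing forces alike.

Their calculation replaces the free energy by a pair approximation and the dynamics by a birth-death chain. For the exact dynamical critical point of the zero-field Ising model they give only a lower bound, Onsager's static critical coupling.

Related rigorous results concern two limiting cases. In Curie-Weiss models, transition times are exponential in the volume [5,6]. For purely nearest-neighbor interactions, relaxation times are at most exponential in the surface, under both Glauber [7] and Kawasaki [8] dynamics, and this order is attained at low temperature [8,9]. Birth-death descriptions have been tested by simulation for nearest-neighbor [10] and elastic [11] Ising models. The adhesion model combines both kinds of interaction, because the shared force couples all bonds.

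Here we determine the exponential rate of the passage times for the full dynamics, and from it the dynamical phase diagram. At zero force and for immobile bonds, the rate could also be deduced from the gap bound of Ref. [7]. The shared force and the finite-size transition require further arguments.

### A. Outline of the work

Section II defines the model and Sec. III describes its exact free energy. Section IV states the main results. Sections V and VI apply them to adhesion and to the Ising model, and Sec. VII lists what remains open. The proofs are in the Appendices.

## II. MODEL OF COUPLED BONDS UNDER A SHARED LOAD

### A. Equilibrium

Let $\Lambda$ be the $L\times L$ square lattice with free boundary, with $L\ge2$ and $N=L^2$. A configuration is the set $A\subset\Lambda$ of closed bonds, and $b(A)$ counts its open-closed neighbor pairs. In units of $k_BT$ and up to a constant, the energy of Ref. [4] is

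$$H(A)=2J\,b(A)+N g(|A|/N),\qquad g(\varphi)=-\mu\varphi+\frac{2h\varphi}{1+\varphi}.\tag{1}$$

The parameters $J\ge0$, $\mu\ge0$ and $h\in\mathbb R$ are denoted $\tilde J,\tilde\mu,\tilde h$ there. Pulling corresponds to $h>0$.

### B. Kinetics

When $k$ bonds are closed, a Glauber step is attempted with probability $p_k$. It picks a uniform site and flips it with probability $1/(1+e^{\Delta H})$. Otherwise a Kawasaki step is attempted. We use only that Kawasaki steps conserve $|A|$, obey detailed balance, and treat open and closed bonds symmetrically.

We assume $p_k\ge p>0$, with $p$ independent of $N$. The bonds are *immobile* if $p_k\equiv1$. The chain is reversible for $\pi(A)\propto e^{-H(A)}/p_{|A|}$.

The dissolution time $\tau_{\rm d}$ is the first passage time from $\Lambda$ to $\emptyset$, and the formation time $\tau_{\rm f}$ is that from $\emptyset$ to $\Lambda$. As in Ref. [4], the mean times per bond are

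$$\langle t_\alpha\rangle=\lim_{L\to\infty}\langle\tau_\alpha\rangle^{1/N},\qquad\alpha\in\{{\rm d},{\rm f}\}.$$

### C. Strategy roadmap

We first show that equilibrating at a fixed number of closed bonds costs at most a factor $e^{O(L)}$. This reduces the kinetics to a variational problem for the exact free energy. That function has no known closed form, but correlation inequalities and the Lee-Yang theorem constrain its shape sufficiently.

## III. EQUILIBRIUM FREE ENERGY OF ADHESION CLUSTERS

Put $Z_k=\sum_{|A|=k}e^{-2Jb(A)}$ and $Q_k=Z_ke^{-Ng(k/N)}$. Uniformly in $k$, we have $N^{-1}\ln Z_k=s(k/N)+o(1)$ for a continuous function $s$. The exact free energy density is

$$f=g-s,\qquad f(0)=0,\qquad f(1)=h-\mu.$$

The maximum of $s$ is given by Onsager's formula [12],

$$\Sigma(J)=\ln2-2J+\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\ln\!\big[\cosh^22J-\sinh2J\,(\cos\theta_1+\cos\theta_2)\big]\,d\theta_1d\theta_2.\tag{2}$$

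This function is continuously differentiable and decreases strictly from $\ln2$ to $0$.

Let $J_c=\frac12\ln(1+\sqrt2)$. Set $\rho=\frac12$ for $J\le J_c$, and otherwise let $\rho$ be the density of the dilute phase [13],

$$\rho(J)=\tfrac12\big[1-(1-\sinh^{-4}2J)^{1/8}\big].$$

We call $[\rho,1-\rho]$ the *plateau*. Primes on $f$, $g$ and $s$ denote derivatives in $\varphi$.

**Lemma 1.**

(i) $s$ is concave and symmetric about $\frac12$. It is $C^1$ on $(0,1)$, with $|s'(\varphi)-\ln\frac{1-\varphi}{\varphi}|\le8J$.

(ii) $s=\Sigma$ on the plateau. Elsewhere in $(0,1)$, $s'\ne0$, $s''<0$, and $s$ is analytic in $(J,\varphi)$ for $J>0$.

(iii) $\varepsilon=-\partial_Js=\partial_Jf$ is jointly continuous in $(J,\varphi)$. It is positive on $(0,1)$, constant on the plateau, and nonincreasing in $|\varphi-\frac12|$.

(iv) $-s'$ is convex on $[\frac12,1)$.

(v) On $(0,\rho)$ we have $-s''\ge2\sqrt3\,s'$ and $s(\varphi)\ge\varphi\Sigma/\rho$. Moreover, $\Sigma/\rho>\frac1{18}$ for all $J$.

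Parts (i)–(iv) restate classical results. The proof is in Appendix A.

## IV. KINETICS OF FORMATION AND DISSOLUTION

### A. Finite clusters and the thermodynamic limit

The largest barriers in the two directions are

$$\Gamma_{\rm d}=\max_{x\le y}[f(x)-f(y)],\qquad\Gamma_{\rm f}=\max_{x\ge y}[f(x)-f(y)],\tag{3}$$

with $x,y\in[0,1]$. A maximizing pair $(x,y)$ is called *optimal*. The *terminal barriers* are

$$E_{\rm d}=f(0)-\min f,\qquad E_{\rm f}=f(1)-\min f.$$

They measure the cost of reaching the completely open or closed state from equilibrium. We have $\Gamma_\alpha\ge E_\alpha$, and $E_\alpha>0$ by Lemma 1(i). Both $E_\alpha$ are convex in $J$, since $E_{\rm d}=\lim N^{-1}\ln\sum_kQ_k$.

**Theorem 1.** *Let $T(A)$ be the mean time to reach $\emptyset$ from $A$. For all fixed $J,\mu,h,p$,*

$$\ln\max_AT(A)=\max_{j\le k}\ln\frac{Q_k}{Q_j}+O(L)=N\Gamma_{\rm d}+o(N).\tag{4}$$

*For immobile bonds, $\langle t_{\rm d}\rangle=e^{\Gamma_{\rm d}}$. The same holds for arbitrary $p_k$ if either*

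*(a) $\Gamma_{\rm d}=E_{\rm d}$, or*

*(b) some optimal pair satisfies $f(x)>\max_{[y,1]}f$.*

*The mirror statements hold for formation.*

The proof is in Appendix B. The largest-barrier principle, obtained in Ref. [4] for the birth-death chain, thus extends to the full dynamics, provided the exact free energy is used.

### B. Absence of a transition outside the wedge

We call the region $h/2<\mu<2h$ the *wedge*. It contains no point with $h\le0$.

**Theorem 2.** *Outside the wedge, $\langle t_\alpha\rangle=e^{E_\alpha}$ for both processes, all $J$ and arbitrary $p_k$. Both times decrease strictly with $J$. They are analytic in $J>0$ unless $\mu=h=0$, in which case*

$$\langle t_{\rm d}\rangle=\langle t_{\rm f}\rangle=e^{\Sigma(J)}.\tag{5}$$

Outside the wedge there is therefore neither a kink nor a minimum. The Bethe-Guggenheim transition in this region comes from a nonconvex hump in the approximate free energy. The lattice avoids that hump by separating into two phases, at a cost of order $L$ rather than $N$.

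### C. Dynamical phase transition and exact critical point

The force term depends only on the total number of closed bonds, so phase separation cannot remove its concavity. In the wedge, $g$ has an interior maximum at $x^\dagger=\sqrt{2h/\mu}-1$. Its heights above the two targets are

$$G_{\rm d}=g(x^\dagger)-g(0)=(\sqrt{2h}-\sqrt\mu)^2,\qquad G_{\rm f}=g(x^\dagger)-g(1)=(\sqrt{2\mu}-\sqrt h)^2.$$

The absolute slopes of $g$ at these targets are $c_{\rm d}=2h-\mu$ and $c_{\rm f}=\mu-h/2$.

**Theorem 3.** *Let $(\mu,h)$ lie in the wedge. For $\alpha={\rm d}$, assume also that $\mu\ge h$ or $c_{\rm d}\le\frac1{18}$. There is a unique $J_\alpha\in[0,\infty)$ such that*

$$\Gamma_\alpha=E_\alpha\ \text{ for }J<J_\alpha,\qquad\Gamma_\alpha>E_\alpha\ \text{ for }J>J_\alpha.$$

*If $h\le3\sqrt3/2$, then $J_\alpha>0$. Whenever $J_\alpha>0$, the slope $\partial_J\Gamma_\alpha$ jumps upward at $J_\alpha$.*

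The critical point of the slower process can be found explicitly.

**Theorem 4.** *Take $\alpha={\rm d}$ if $h\le\mu<2h$, and $\alpha={\rm f}$ if $h/2<\mu\le8h/9$. Suppose that $J^*$ solves*

$$\boxed{\ \Sigma(J^*)=G_\alpha\ }\tag{6}$$

*and satisfies $c_\alpha\,\rho(J^*)\le G_\alpha$. Such a $J^*$ always exists when $c_\alpha\le\frac1{18}$. Then, for all $J\ge0$ and arbitrary $p_k$,*

$$\ln\langle t_\alpha\rangle=E_\alpha(J)+\max\{0,\;G_\alpha-\Sigma(J)\}.\tag{7}$$

*In particular $J_\alpha=J^*$, and $\langle t_\alpha\rangle$ attains its minimum there.*

Theorems 2–4 are proved in Appendix C.

The hypothesis of Theorem 4 holds well beyond $c_\alpha\le\frac1{18}$. For example, $\mu=h=\frac14$ gives $G_{\rm d}\approx0.0429$. Onsager's values are $\Sigma(J_c)\approx0.0483$ and $\Sigma'(J_c)=\sqrt2-2$, so convexity gives $J^*>J_c+0.009$. Hence $\rho(J^*)<0.13$, whereas $G_{\rm d}/c_{\rm d}>0.17$.

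Since $\Sigma(J)\sim e^{-8J}$ at large $J$ (see Eq. (D1)), Eq. (6) implies

$$J^*=\tfrac18\ln(1/G_\alpha)+o(1)\qquad(G_\alpha\to0).\tag{8}$$

The critical coupling thus diverges at the edges of the wedge, and as the force vanishes at fixed $\mu/h$.

## V. CONSEQUENCES FOR THE MECHANICAL REGULATION OF ADHESION

In the stiff-membrane regime the coupling depends on the bending rigidity as $J\propto\kappa^{-1/2}$ [3,4]. For large clusters outside the wedge, softening the membrane therefore always accelerates both formation and dissolution. The ratio $\langle t_{\rm f}\rangle/\langle t_{\rm d}\rangle=e^{h-\mu}$ is independent of the rigidity there.

In the thermodynamic limit, a kinetically optimal rigidity requires a pulling force within a factor of two of the affinity. In the range of Theorem 4 it is fixed by Eq. (6) and does not depend on bond mobility.

## VI. DYNAMICAL CRITICALITY IN THE ISING MODEL

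At $\mu=h=0$ and constant $p_k=p$, both mean passage times equal the complete magnetization reversal time $\langle\tau\rangle$. Equation (5) answers the question left open in Ref. [4]: there is no finite dynamical critical point. The time per spin falls from $2$ to $1$, whereas the Bethe-Guggenheim value returns to $2$ at strong coupling.

A competition between two barriers does occur if the coupling grows with the size.

**Theorem 5.** *There is a constant $C$, depending only on $p$, such that for all $L\ge2$ and $J\ge2$,*

$$\Big|\ln\langle\tau\rangle-\max\{L^2e^{-8J},\,2JL\}\Big|\le C\,(L+J+L^2e^{-12J}).\tag{9}$$

*Define $J_L$ by $2J_Le^{8J_L}=L$. For each fixed $x\in\mathbb R$, at $J=J_L+x/8$,*

$$\lim_{L\to\infty}\frac{\ln\langle\tau\rangle}{2J_LL}=\max\{e^{-x},1\}.\tag{10}$$

*Every coupling that minimizes $\langle\tau\rangle$ equals $J_L+O(1)$, and the minimal time is $\exp[(\frac14+o(1))L\ln L]$.*

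The proof is in Appendix D. Table I compares the results.

**Table I.** Critical couplings of the zero-field square lattice.

| Treatment | Static | Dynamical |
|---|---|---|
| Mean field [4] | $\frac14$ | $\frac12\ln2$ |
| Bethe-Guggenheim [4] | $\frac12\ln2$ | $\frac12\ln(1+\sqrt2)$ |
| Exact | $\frac12\ln(1+\sqrt2)$ [12] | $J_L\sim\frac18\ln L\to\infty$ |

## VII. CONCLUDING REMARKS

Blom and Godec attributed the dynamical transition to an exchange between a terminal and an interior barrier. This mechanism is present in the exact model. In the thermodynamic limit, however, the interior barrier must be supplied by the shared pulling force.

Two points remain open. First, for dissolution in the wedge with $\mu<h$ and $c_{\rm d}>\frac1{18}$, Eq. (4) holds and the interior barrier dominates at large $J$, but we have not proved that the barriers cross only once. Second, for mobile bonds satisfying neither (a) nor (b), we obtain the rate only for the slowest initial state, which need not be the fully closed or fully open one. Neither point affects Theorems 2, 4 and 5.

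## Appendix A: Properties of the exact free energy

Let $\Psi(J,\eta)=\lim N^{-1}\ln\sum_kZ_ke^{\eta k}$. For $\eta\ne0$, $m(\eta)=2\partial_\eta\Psi-1$ is the Ising magnetization in the field $\eta/2$. We use the following classical facts.

- Equivalence of ensembles gives $s(\varphi)=\inf_\eta[\Psi-\eta\varphi]$ [14].
- $\Psi$ is analytic in $(J,\eta)$ for $J>0$ and $\eta\ne0$ [15], and near $J=0$ by the high-temperature expansion. Also $\Psi(J,0)=\Sigma$ and $m(0^+)=1-2\rho$ [12,13].
- $m$ is concave for $\eta>0$ [16], and the nearest-neighbor correlation $\langle\sigma_i\sigma_j\rangle$ is nondecreasing in $|\eta|$ [14].

We also use Danskin's theorem [17]. If $F(J,\xi)$ and $\partial_JF$ are continuous and $\xi$ ranges over a compact set, the right derivative of $\max_\xi F$ is the largest value of $\partial_JF$ among the maximizers.

*Parts (i), (ii) and (iv).* A flip changes $b$ by at most $4$, so

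$$e^{-8J}\le\frac{(k+1)Z_{k+1}}{(N-k)Z_k}\le e^{8J}.$$

This gives the bound in (i) and makes the convergence to $s$ uniform.

For $\eta>0$, $m$ is concave, smaller than $1$, and tends to $1$. Hence $m'>0$, and the minimizer $\eta(\varphi)$ is unique and continuous. It vanishes on the plateau and solves $m(\eta)=2\varphi-1$ elsewhere. Therefore $s'=-\eta(\varphi)$, and $s''=-2/m'$ off the plateau. The remaining claims follow from the implicit function theorem and the concavity of $m$.

*Part (iii).* $\Psi$ is convex and differentiable in $J$ for every $\eta$, so $\partial_J\Psi$ is jointly continuous. Danskin's theorem gives $\varepsilon=2(1-\langle\sigma_i\sigma_j\rangle)>0$, evaluated at $\eta(\varphi)$. This is constant on the plateau and nonincreasing in $|\varphi-\frac12|$. Continuity at $\varphi=0,1$ follows from $b(A)\le4\min(|A|,N-|A|)$.

*Part (v).* By the Lee-Yang theorem and Hadamard factorization [18],

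$$\sum_kZ_ke^{\eta(k-N/2)}\propto\prod_j(1+\eta^2/a_j^2),\qquad a_j>0.$$

The finite-volume magnetization is thus $\frac4N\sum_j\eta/(a_j^2+\eta^2)$. Differentiate termwise and use

$$\frac{a^2-\eta^2}{(a^2+\eta^2)^2}\le\frac1{a^2+3\eta^2}.$$

This yields $\eta\,m'(\eta)\le m(\sqrt3\eta)/\sqrt3\le1/\sqrt3$ for $\eta>0$. The bound passes to infinite volume by Vitali's theorem. Hence $-s''/s'=2/(|\eta|m')\ge2\sqrt3$ on $(0,\rho)$.

The bound $s\ge\varphi\Sigma/\rho$ follows from concavity. Finally, $b(A)\le4|A|$ gives $\Sigma\ge\ln(1+e^{-8J})\ge1/(1+e^{8J})$, while $2\rho\le\min(1,\sinh^{-4}2J)$. Therefore

$$\frac\Sigma\rho\ge\frac{2\max(1,\sinh^42J)}{1+e^{8J}}\ge\frac1{9+6\sqrt2}>\frac1{18},$$

because the middle expression decreases up to $J_c$ and increases afterwards. ∎

## Appendix B: First passage times of the full dynamics

Here $C$ denotes constants depending only on $J,\mu,h,p$. Let $P$ be the transition matrix and $\pi_k=\pi(|A|=k)$. Every flip has probability at least

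$$q=\frac{p}{N(1+e^{8J+\mu+2|h|})}.$$

Balancing the flux between adjacent levels gives $\pi_{k\pm1}\le\pi_k/q$. Let $\nabla_iu(A)$ be the change of a function $u$ when site $i$ is flipped. The Dirichlet form satisfies

$$\mathcal D(u)=\tfrac12\sum_{A,B}\pi(A)P(A,B)[u(A)-u(B)]^2\ge\frac q2\sum_{A,i}\pi(A)[\nabla_iu(A)]^2.\tag{B1}$$

### 1. Equilibration at a fixed number of closed bonds

Write $u_k$ and ${\rm Var}_ku$ for the mean and variance of $u$ under $\pi$ conditioned on $|A|=k$.

**Lemma 2.** *For $1\le k\le N$ and every $u$,*

$$\pi_k\big[{\rm Var}_ku+(u_k-u_{k-1})^2\big]\le e^{CL}\,\mathcal D(u).$$

The variance bound is a spin-flip version of the Kawasaki estimate of Ref. [8]. We prove it directly, combining canonical paths [7,19] with a discrete mountain-climbing argument [20].

*Proof.* Label the sites row by row and extend the labels periodically. A cyclic interval $I=(i,j]$ has $b(I)\le2L+2$. For distinct $A,B$ of size $k$, put

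$$A_I=(A\setminus I)\cup(B\cap I),\qquad B_I=(B\setminus I)\cup(A\cap I).$$

We claim that $I$ can be changed from $\emptyset$ to $\Lambda$, one site at a time and through cyclic intervals, while $\big||A_I|-k\big|\le1$.

Let $W$ be a periodic function with increments $W(n)-W(n-1)=1_B(n)-1_A(n)$. Then $|A_I|-k=D(i,j)$, where $D(i,j)=W(j)-W(i)$. Choose a maximum point $n_0$ of $W$ and a minimum point $n_1\in(n_0,n_0+N)$. Consider the lattice rectangle

$$n_1-N\le i\le n_0\le j\le n_1.$$

Its opposite corners $(n_0,n_0)$ and $(n_1-N,n_1)$ represent $I=\emptyset$ and $I=\Lambda$. They split the boundary into two arcs. On the sides $i=n_0$ and $j=n_1$ we have $D\le0$, and on the other arc $D\ge0$.

Suppose no nearest-neighbor path in $\{|D|\le1\}$ joins these corners. By planar duality, a path in $\{|D|\ge2\}$, with diagonal steps allowed, then joins the two arcs. Each step changes $D$ by at most $2$, so $D$ cannot change sign along it. This contradiction proves the claim.

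There are at most $N^2$ cyclic intervals, and after erasing loops each is visited at most once. Only edges leaving $I$ can change the total boundary length, so

$$b(A_I)+b(B_I)\le b(A)+b(B)+2b(I).$$

Along the path we therefore have $\pi(A)\pi(B)\le e^{CL}\pi(A_I)\pi(B_I)$. For fixed $I$, the map $(A,B)\mapsto(A_I,B_I)$ is injective. Apply Cauchy-Schwarz along the path and sum over $I$, $A_I$ and $B_I$. By (B1),

$$2\pi_k^2\,{\rm Var}_ku=\sum_{|A|=|B|=k}\pi(A)\pi(B)[u(A)-u(B)]^2\le N^4e^{CL}\,\frac{3\pi_k}q\,\frac{2\mathcal D(u)}q.$$

This proves the variance bound.

Next draw $A$ from $\pi$ conditioned on $|A|=k$, and delete a uniform element to obtain $A'$. Since $|b(A)-b(A')|\le4$, the law of $A'$ has density at most $e^{16J}$ relative to $\pi$ conditioned on level $k-1$. Hence

$$(u_k-u_{k-1})^2\le2\,\mathbb E[u(A)-u(A')]^2+2\,\mathbb E[u(A')-u_{k-1}]^2\le\frac{4\mathcal D(u)}{q\pi_k}+2e^{16J}\,{\rm Var}_{k-1}u.$$

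The variance bound and $\pi_k\le\pi_{k-1}/q$ finish the proof. ∎

### 2. The slowest initial state

Let $R=\max_{j\le k}\pi_k/\pi_j$. The smallest eigenvalue of $1-P$ restricted to $A\ne\emptyset$ is

$$\lambda=\min_{u(\emptyset)=0}\mathcal D(u)/\pi(u^2).$$

The indicator of $\{|A|>j\}$ has $\mathcal D\le\min(\pi_j,\pi_{j+1})$. These test functions give $1/\lambda\ge R$.

Conversely, if $u(\emptyset)=0$, then $u_k^2\le N\sum_{j=1}^k(u_j-u_{j-1})^2$. Lemma 2 gives

$$\pi(u^2)=\sum_k\pi_k({\rm Var}_ku+u_k^2)\le e^{CL}R\,\mathcal D(u),$$

so $1/\lambda\le e^{CL}R$.

The inverse of the restricted matrix is nonnegative and has row sums $T(A)$. Thus $\max_AT(A)\ge1/\lambda$.

For the upper bound, perform the steps at the times of a unit-rate Poisson process, which leaves $T$ unchanged. The probability of avoiding $\emptyset$ until time $t$ is at most $\min\{1,\pi(A)^{-1/2}e^{-\lambda t}\}$. Integrating and using $\pi(A)\ge e^{-CN}$ gives $T(A)\le CN/\lambda$. This proves Eq. (4).

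### 3. The fully closed initial state

It remains to bound $\langle\tau_{\rm d}\rangle=T(\Lambda)$ from below.

*Condition (a).* Kac's formula says that the mean return time to $\emptyset$ is $1/\pi_0$ [21]. Hence $T(\{j\})\ge1/\pi_0-1$ for some site $j$. From any other singleton the chain reaches $\{j\}$ in two flips, avoiding $\emptyset$, with probability at least $q^2$. Every trajectory from $\Lambda$ to $\emptyset$ visits a singleton, so

$$T(\Lambda)\ge q^2(1/\pi_0-1)=e^{NE_{\rm d}+o(N)}.$$

*Condition (b).* Let $v(A)$ be the probability of reaching $\Lambda$ before $\emptyset$ from $A$. For a reversible chain, $v$ minimizes $\mathcal D$ subject to $v(\emptyset)=0$ and $v(\Lambda)=1$, and $T(\Lambda)=\pi(v)/\mathcal D(v)$ [6]. The indicators used above show that

$$\mathcal D(v)\le\pi_j\qquad\text{for every }j<N.\tag{B2}$$

Take $j=\lfloor xN\rfloor$ and $k=\lceil yN\rceil$. By Lemma 2,

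$$1-v_k\le\sum_{l>k}\big(e^{CL}\pi_j/\pi_l\big)^{1/2}.$$

Condition (b) makes $\pi_j/\pi_l$ exponentially small in $N$, uniformly in $l>k$. Hence $v_k\ge\frac12$ for large $L$, and $T(\Lambda)\ge\pi_k/(2\pi_j)=e^{N\Gamma_{\rm d}+o(N)}$.

*Immobile bonds.* If $h\le0$, then $f$ is convex and (a) holds. If $h>0$, then $g$ is concave, so $H(A\cup\{i\})-H(A\setminus\{i\})$ is nonincreasing in $A$. Updating two copies with the same site and the same uniform random number therefore preserves inclusion. Thus $T(\Lambda)=\max_AT(A)$.

Exchanging open and closed bonds replaces $g(\varphi)$ by $g(1-\varphi)$. This preserves the Lipschitz bound and the convexity or concavity of $g$, so the same proof applies to formation. ∎

## Appendix C: The dynamical phase diagram

For $h>0$ we have $g'''>0$, so $f'$ is convex on $[\frac12,1)$ by Lemma 1(iv). The symmetry of $s$ gives $f'(\frac12)=\frac89h-\mu$ and

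$$f(y)-f(1-y)=(2y-1)\left[\frac{2h}{2+y(1-y)}-\mu\right].\tag{C1}$$

For $h>0$ and $\frac12<y<1$, this is negative if $\mu\ge h$ and positive if $\mu\le\frac89h$.

### 1. Proof of Theorem 2

If $\mu=h=0$, then $f=-s$ is convex and $\Gamma_\alpha=E_\alpha=\Sigma$.

Otherwise $g'$ has no zero in $(0,1)$, so every stationary point of $f$ lies off the plateau. We show that $f''>0$ at each such point.

- If $h\le0$, then $f''=g''-s''>0$.
- If $\mu\ge2h>0$, then $f'<0$ on $(0,\frac12]$. Convexity of $f'$ gives $f''>0$ at any zero of $f'$ in $(\frac12,1)$.
- If $h>0$ and $\mu\le h/2$, then $s'=g'>0$ at a stationary point, so the point lies in $(0,\rho)$. With $w=1+\varphi\in[1,\frac32]$,
$$-\frac{g''}{g'}\le\frac8{w(4-w^2)}\le\frac{64}{21}<2\sqrt3\le-\frac{s''}{s'}.$$
Hence $f''>0$.

Since $f'$ runs from $-\infty$ to $+\infty$, there is exactly one stationary point $y_0$, and it is a minimum. Thus $\Gamma_\alpha=E_\alpha$ and Theorem 1(a) applies. The point $y_0$ is analytic in $J$ by the implicit function theorem, and $\partial_JE_\alpha=-\varepsilon(y_0)<0$. ∎

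### 2. Proof of Theorem 3

Let $\Delta=\Gamma_\alpha-E_\alpha$. Let $S$ be the set of couplings admitting an optimal pair with $0<x<1$. Off $S$ we have $\Delta=0$.

In such a pair $x\ne y$, so $x$ is a local maximum of $f$ and $s'(x)=g'(x)$. Lemma 1(i) keeps $x$ away from $0$ and $1$, locally uniformly in $J$. Hence $S$ is closed. As $J\to\infty$, $f\to g$ uniformly and $\Delta\to\min(G_{\rm d},G_{\rm f})>0$. Hence $S$ is nonempty.

We claim that the right derivative $\partial_J^+\Delta$ is positive on $S$. By Danskin's theorem there is a global minimizer $y_0\in(0,1)$ of $f$ such that, for every optimal pair,

$$\partial_J^+\Delta\ge\varepsilon(x)-\varepsilon(y)+\varepsilon(y_0).$$

Fix an optimal pair with $0<x<1$. If $y_0$ lies on the same side of $x$ as $y$, then $(x,y_0)$ is also optimal, and $\partial_J^+\Delta\ge\varepsilon(x)>0$. Otherwise it suffices to show that $\varepsilon(x)\ge\varepsilon(y)$.

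*Formation.* Here $y<x<y_0$. If $x>\frac12$, a local maximum at $x$ and the convexity of $f'$ force $f'(\frac12)\ge0$. Then $\mu\le\frac89h$, and (C1) contradicts the minimality of $y_0$. So $y<x\le\frac12$, and Lemma 1(iii) applies.

*Dissolution.* Here $y_0<x<y$. If $x\ge\rho$, Lemma 1(iii) applies. If $x<\rho$, then $y_0<\frac12$, and (C1) forces $\mu<h$. By hypothesis $c_{\rm d}\le\frac1{18}$, so Lemma 1(v) gives $g(x)<c_{\rm d}x<s(x)$. Thus $f(x)<f(0)$, contradicting optimality.

This proves the claim. Put $J_\alpha=\min S$. Then $\Delta>0$ immediately to the right of $J_\alpha$. It cannot return to zero, since it would then have a positive interior maximum, at which $\partial_J^+\Delta\le0$.

If $J_\alpha>0$, the slope of $\Delta$ jumps there from zero to a positive value. Since $E_\alpha$ is convex, the slope of $\Gamma_\alpha$ also jumps upward.

Finally, at $J=0$,

$$f''=\frac1{\varphi(1-\varphi)}-\frac{4h}{(1+\varphi)^3}.$$

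The function $\varphi(1-\varphi)/(1+\varphi)^3$ has its unique maximum $1/(6\sqrt3)$ at $\varphi=2-\sqrt3$. For $h\le3\sqrt3/2$, $f$ is therefore strictly convex, so $0\notin S$. ∎

### 3. Proof of Theorem 4

If $c_\alpha\le\frac1{18}$, then $0<G_\alpha\le c_\alpha<\ln2$. Hence Eq. (6) has a solution, and Lemma 1(v) gives the required inequality.

Consider dissolution. By (C1), $f$ attains its maximum in $[0,\frac12]$ and its minimum at some $y_0\ge\frac12$. Therefore

$$\Gamma_{\rm d}=\max f-\min f,\qquad\Gamma_{\rm d}-E_{\rm d}=\max_{[0,1/2]}f.$$

First take $J=J^*$. For $x\le\rho$, the hypothesis and Lemma 1(v) give

$$g(x)\le c_{\rm d}x\le x\Sigma/\rho\le s(x).$$

For $\rho\le x\le\frac12$ we have $f(x)=g(x)-G_{\rm d}\le0$. Thus $\max f=0$ at $J^*$. The same holds for $J<J^*$, because $f$ is nondecreasing in $J$ and $f(0)=0$.

Concavity of $g$ gives $x^\dagger\ge G_{\rm d}/c_{\rm d}\ge\rho(J^*)$, and $\mu\ge h$ gives $x^\dagger<\frac12$. So $x^\dagger$ lies on the plateau for all $J\ge J^*$. Moreover,

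$$\partial_J[f(x)+\Sigma]=\varepsilon(x)-\varepsilon(\tfrac12)\le0.$$

For $J\ge J^*$ it follows that $f(x)\le G_{\rm d}-\Sigma(J)$, with equality at $x^\dagger$. Hence $\Gamma_{\rm d}$ equals the right side of Eq. (7).

For $J\le J^*$, condition (a) of Theorem 1 holds. For $J>J^*$, the pair $(x^\dagger,y_0)$ satisfies (b). Indeed, $f(y_0)<f(x^\dagger)$ and $f(1)\le f(0)<f(x^\dagger)$, while $f(u)<f(1-u)\le f(x^\dagger)$ for $\frac12<u<1$. This proves Eq. (7) for arbitrary $p_k$.

For a suitable minimizer $y_0$, the right derivative of $\Gamma_{\rm d}$ is $-\varepsilon(y_0)<0$ below $J^*$ and $\varepsilon(\frac12)-\varepsilon(y_0)\ge0$ above it. So $J^*$ is a global minimum.

For formation, apply the same argument to $f(1-\varphi)-f(1)$. The assumption $\mu\le\frac89h$ supplies both the required sign in (C1) and $1-x^\dagger\le\frac12$. ∎

## Appendix D: The finite-size transition at zero field

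Here $C$ depends only on $p$. Put $z=e^{-8J}$ and $Z=\sum_kZ_k$. With $v$ as in Appendix B, symmetry gives $\pi(v)=\frac12$, so $\langle\tau\rangle=1/(2\mathcal D(v))$.

### 1. Contour estimates

A *contour* is a minimal nonempty edge cut of $\Lambda$. On the dual lattice it is a simple loop or an arc with both ends on the boundary. The set $\partial A$ of open-closed edges is a disjoint union of contours, and it determines $A$ up to complementation.

There are at most $N3^n$ loops and $4L3^n$ arcs of length $n$. At most $N$ loops have length $4$, and all others have length at least $6$. Since $Z\le2\prod_\gamma(1+e^{-2J|\gamma|})$, we obtain for $J\ge2$

$$N\ln(1+z)\le\ln Z\le Nz+C(L+Ne^{-12J}).\tag{D1}$$

The lower bound follows from $b(A)\le4|A|$ and holds for all $J$.

Flipping one side of each contour gives the Peierls bound: prescribed disjoint contours $\gamma_i$ all lie in $\partial A$ with probability at most $\prod_ie^{-2J|\gamma_i|}$.

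A contour of length $n<L$ has a side with at most $n^2/4$ sites. To see this, note that some row and some column are uncut, and both lie on the same side. The other side meets only rows and columns that are cut, and there are at most $n$ of these in total.

### 2. Lower bound

Equation (B2) with $j=0$ gives, for all $J$,

$$\langle\tau\rangle\ge Z/2\ge(1+z)^N/2.\tag{D2}$$

Now take $j=\lfloor N/2\rfloor$ and $J\ge2$. By the Peierls bound, a contour of length at least $L$ occurs with probability at most $e^{-2JL+CL}$.

If $|A|=j$ and no such contour occurs, decompose $\partial A$ into contours $\gamma_i$. Either $A$ or its complement is the symmetric difference of their smaller sides, so $\sum_i|\gamma_i|^2\ge2N-2$. With $a_\gamma=e^{J|\gamma|^2/L}-1$, this implies

$$\prod_i(1+a_{\gamma_i})\ge e^{2JL-J}.$$

Expand the product and apply the Peierls bound. Its expectation on this event is at most

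$$\prod_{|\gamma|<L}\big(1+a_\gamma e^{-2J|\gamma|}\big)\le\exp\Big(\frac JL\sum_\gamma|\gamma|^2e^{-J|\gamma|}\Big)\le e^{CL}.$$

Markov's inequality now gives $\pi_j\le e^{-2JL+J+CL}$. Together with (B2) and (D2), this proves the lower bound in Eq. (9).

### 3. Upper bound

Let $X$ contain each site independently with probability $z/(1+z)$. Let $I_n$ consist of the first $n$ sites in row order. As $n$ runs from $0$ to $N$, follow in turn the three sequences

$$X\cap I_n,\qquad X\triangle I_n,\qquad\Lambda\setminus(X\setminus I_n).$$

They form a random path from $\emptyset$ to $\Lambda$. Each of its $3N$ steps changes at most one prescribed site.

Let $r$ be the law of the configuration before a given step. By Cauchy-Schwarz and (B1), the mean increment of $v$ in that step is at most

$$\Big[\frac{2\mathcal D(v)}q\;Z\sum_Ar(A)^2e^{2Jb(A)}\Big]^{1/2}.$$

In the first and third stages the sum is at most $1$, because $e^{2Jb(Y)}\le z^{-|Y|}$ for every set $Y$. In the second stage $b(X\triangle I_n)\le4|X|+L+1$, so the sum is at most $e^{2J(L+1)}(1+z)^{-N}$. The increments add up to $1$, and therefore

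$$\langle\tau\rangle\le\frac{9N^2}q\,Z\,\max\big\{1,\;e^{2J(L+1)}(1+z)^{-N}\big\}.$$

With (D1), this completes the proof of Eq. (9).

### 4. Location of the minimum

For $J=J_L+O(1)$, the error in Eq. (9) is $O(L)$. Since $Ne^{-8J_L}=2J_LL$ and $J_L\sim\frac18\ln L$, Eq. (10) follows. Also $\ln\langle\tau\rangle=2J_LL+O(L)$ at $J=J_L$.

For large $L$ this value is exceeded when $J\le J_L-1$, by (D2). It is also exceeded when $J\ge J_L+C'$ with $C'$ large enough, by Eq. (9). Between these couplings, Eq. (9) gives $\ln\langle\tau\rangle\ge2J_LL-O(L)$. This proves Theorem 5. ∎
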